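\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hD}{\widehat D}

\title{The Clarkson--Mann conjecture with one Killing field:\\ from Eguchi--Hanson solitons to a sharp mass bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarkson and Mann conjectured that each Eguchi--Hanson--AdS soliton has the least mass in its asymptotic class. We prove this, with rigidity and in every odd spacetime dimension, for all Riemannian metrics on the soliton's spatial manifold which are invariant under its circle action. The inequality is a case of a mass bound for spin$^c$ manifolds with a circle action. In dimension four it is sharp on every manifold with the homology of $S^2$, and it gives a weaker constant for semi-free actions on arbitrary oriented manifolds. As an application we settle the form of the conjecture stated by Dold, which concerns biaxial Bianchi IX initial data without time symmetry.
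\end{abstract}

\tableofcontents

\section{Introduction}

The examples behind this paper are the Eguchi--Hanson solitons of Clarkson and Mann \cite{CM1,CM2}. These are static vacuum spacetimes of odd dimension $n+1$ with negative cosmological constant. When $n=4$ there is one for each integer $p\geq3$. Its static slice lives on the line bundle $\mathcal O(-p)\to\mathbb{CP}^1$, has scalar curvature $-12$, and is asymptotic to $\mathbb H^4/\mathbb Z_p$. Its mass is negative, and equals $-(p^2/4-1)^2$ in our normalization. Clarkson and Mann conjectured that every other nonsingular metric with the same scalar curvature and asymptotics has greater mass \cite[Conjecture 3]{CM2}. They made the same conjecture for general solutions of the Einstein equations, and for the higher-dimensional solitons.

Our goals are to prove this conjecture for metrics with a single circle symmetry, and to deduce the version for dynamical initial data which was formulated by Dold \cite{Dold}.

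To our knowledge, the earlier results in its favour are perturbative. Clarkson and Mann studied the second variation of the energy. Dafermos and Holzegel \cite{DH} showed that the five-dimensional soliton minimizes mass among nearby $U(2)$-invariant data (see \cite[Section 1.4]{Dold}). Further $U(2)$-invariant examples of negative mass were found by Chen and Zhang \cite{CZ}. Witten's method \cite{Witten,Wang,CH} gives positivity for lens space asymptotics when the Killing spinors at infinity belong to a spin structure which extends inwards \cite{Ral}, a condition which fails for the solitons. As $p\to\infty$ the solitons converge to the AdS soliton \cite{DHKM}, and the conjecture becomes that of Horowitz and Myers \cite{HM}. That conjecture was proved for a class of $U(1)^{n-1}$-invariant metrics in \cite{BCHMN}, and without symmetry for $n\leq7$ by Brendle and Hung \cite{BH1,BH2}. Their minimal hypersurfaces are anchored on homologically nontrivial hypersurfaces of the torus at infinity, and a lens space has no such integral classes.

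We work with \emph{admissible fillings} of a regular Sasaki--Einstein manifold $Y^{n-1}$ whose Reeb orbits have length $2\pi/p$. These are asymptotically locally hyperbolic manifolds with conformal infinity $Y$ and scalar curvature at least $-n(n-1)$, on which the Reeb flow extends to an isometric circle action. Following \cite{GH}, a fixed component of codimension two is called a \emph{bolt}. A spin$^c$ structure has \emph{weight at most $x$} if it carries a Killing spinor at infinity and its first Chern class is a real combination of the bolts with coefficients in $[-x,x]$. See Definitions \ref{defFilling} and \ref{defWeight}.

The proof has two steps. First, from any Killing field on any Riemannian manifold we build symmetric tensors $k_a$, $a>0$, which enter the constraint equations exactly as the metric does. Using $k_a$ in place of $g$ in the Killing spinor equation changes the boundary term at infinity from $m$ to $m+a^n$. Second, $k_a$ is singular along the bolts, and smoothing it there produces a large positive energy density. We use this to absorb the curvature of a spin$^c$ connection, which is also concentrated at the bolts. The first step is related to the superpotentials of Boucher and Townsend \cite{Boucher,Townsend}. The use of spin$^c$ curvature for sharp scalar curvature estimates is familiar from \cite{GL}, and the link between negative mass and the first Chern class appears for K\"ahler ALE metrics in \cite{HL}. We obtain:

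\begin{theorem}\label{thmMain}
Let $(M^n,g)$ be an admissible filling of $Y$ with a spin$^c$ structure of weight at most $x\in(0,1]$. Then its mass satisfies
\[
m\geq-\Big(\frac{2p}{n}\sqrt{x(2-x)}\Big)^n .
\]
If $p>n/2$ and $x=1-\frac n{2p}$, then the right hand side is the mass of the Eguchi--Hanson soliton, and equality implies that $(M,g)$ is equivariantly isometric to the soliton.
\end{theorem}

The soliton lives on a complex line bundle $M_Y$ whose canonical spin$^c$ structure has weight $1-\frac n{2p}$. This gives the conjecture for invariant metrics in all dimensions:

\begin{cor}\label{corSoliton}
Let $p>n/2$. Among the admissible metrics on $M_Y$ which are invariant under rotation of the fibres, the Eguchi--Hanson soliton has the least mass, and it is the only minimizer up to isometry.
\end{cor}

In dimension four we do not need to prescribe the manifold or the action:

\begin{theorem}\label{thmLens}
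Let $(M^4,g)$ be an admissible filling of the lens space $S^3/\mathbb Z_p=L(p,1)$, where $p\geq3$.
\begin{enumerate}
\item If $M$ has the integral homology of $S^2$, then $m\geq-(p^2/4-1)^2$, with equality only for the Eguchi--Hanson soliton.
\item If $M$ is orientable and the action is free outside its fixed set, then $m\geq-p^4/16$.
\end{enumerate}
\end{theorem}

The ratio of the two constants tends to $1$ as $p\to\infty$. We do not obtain the sharp constant for arbitrary topology, and the conjecture for metrics with no symmetry remains open.

As an application, we consider $U(2)$-invariant (biaxial Bianchi IX) vacuum initial data $(g,K)$ on $\mathcal O(-p)$. For such data the mass is measured by the limit $\mu_\infty$ of the Hawking mass of the orbits. Dold \cite[Section 1.4]{Dold} states as a conjecture that the soliton is the unique minimizer. We prove this under the fall-off conditions of Definition \ref{defBiaxial}, which are implied by his.

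\begin{theorem}\label{thmDold}
Let $p\geq3$. Every biaxial vacuum initial data set on $\mathcal O(-p)$ satisfies $\mu_\infty\geq-\frac16(p^2/4-1)^2$. Equality holds if and only if the data are induced on an invariant spacelike slice of the Eguchi--Hanson soliton spacetime.
\end{theorem}

\subsection{Admissible fillings and their mass}

Here we fix the setting. Let $n\geq4$ be even, and let $(Y,h)$ be a closed connected Sasaki--Einstein manifold of dimension $n-1$. Thus the cone $d\rho^2+\rho^2h$ is K\"ahler and Ricci-flat, and $b_1(Y)=0$. We assume that the unit Reeb field $\xi$ generates a free action of $S^1=\mathbb R/\frac{2\pi}p\mathbb Z$, where $p>0$. Then $h=\eta_Y^2+h_\Sigma$, where $\eta_Y$ is the contact form and $h_\Sigma$ is a K\"ahler--Einstein metric on $\Sigma=Y/S^1$, with Einstein constant $n$ and K\"ahler form $\frac12d\eta_Y$. The basic example is $S^3/\mathbb Z_p$ with the Hopf action. On $(0,\infty)\times Y$ put
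\[
g_0=dr^2+\sinh^2r\,h,\qquad N_0=\cosh r .
\]

\begin{defn}\label{defFilling}
An \emph{admissible filling} of $Y$ is a smooth connected Riemannian manifold $(M^n,g)$ without boundary, with an isometric $S^1$-action, such that:
\begin{itemize}
\item the complement of a relatively compact invariant open set is equivariantly identified with $[r_0,\infty)\times Y$;
\item on this end, $\gamma=g-g_0$ tends to zero uniformly and $\int N_0(|\gamma|^2+|\nabla\gamma|^2)<\infty$, where norms, derivatives and volume are those of $g_0$;
\item the scalar curvature satisfies $R\geq-n(n-1)$.
\end{itemize}
\end{defn}

The \emph{mass} is that of Chru\'sciel and Herzlich, divided by the volume of $Y$:
\begin{equation}\label{eqnMass}
m=\frac1{\Vol Y}\lim_{i\to\infty}\int_{r=r_i}\Big(N_0(\Div\gamma-d\tr\gamma)+(\tr\gamma)\,dN_0-\gamma(\nabla N_0,\cdot)\Big)(\partial_r).
\end{equation}
Here $r_i\to\infty$ is any sequence with $\int_{r=r_i}N_0(|\gamma|^2+|\nabla\gamma|^2)\to0$. By \cite[Sections 2 and 4]{CH}, the limit exists in $(-\infty,\infty]$ and does not depend on the sequence. In proving lower bounds we may assume that it is finite.

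We write $\xi$ for the generator of the action on $M$, and
\[
b=|\xi|,\qquad M^\circ=\{b>0\},\qquad \eta=b^{-2}\xi^\flat .
\]
Since $b/\sinh r\to1$, the function $b$ is proper. The fixed set is therefore a finite union of closed submanifolds of positive even codimension, and $M^\circ$ is connected. The normal bundle of each bolt is oriented by the action.

\begin{defn}\label{defWeight}
Let $Z_1,\dots,Z_l$ be the bolts of $M$. A spin$^c$ structure on $M$ with determinant line bundle $L$ has \emph{weight at most $x$} if:
\begin{itemize}
\item over the end, $L$ has a flat unitary connection for which the cone metric has a nonzero parallel spinor;
\item $c_1(L)=\sum_jx_j\PD[Z_j]$ in $H^2(M;\mathbb R)$, with $|x_j|\leq x$ for all $j$.
\end{itemize}
\end{defn}

The first condition holds for the canonical spin$^c$ structure of any almost complex structure which agrees with that of the cone on the end. In that case the parallel spinor is the constant section of $\Lambda^{0,0}$.

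\section{Killing fields and the constraint equations}

\subsection{Tensors built from a Killing field}

For a symmetric $2$-tensor $k$, write
\[
P=(\tr k)g-k,\qquad \sigma=\langle P,k\rangle=(\tr k)^2-|k|^2 .
\]
The constraint equations see $k$ only through $\sigma$ and $\Div P$. For $k=g$ these are $n(n-1)$ and $0$.

Let $v=\xi/b$. Given functions $\Psi(b)$ and $\Lambda(b)$, define on $M^\circ$
\begin{equation}\label{eqnK}
k[\Psi,\Lambda]=\lambda g+(\nu-\lambda)\,v^\flat\otimes v^\flat,\qquad
\lambda=\frac{\Lambda}{n-1},\quad \nu=\frac\Psi b-(n-2)\lambda .
\end{equation}

\begin{lemma}\label{lemTensor}
Let $\kappa=\frac{n-2}{n-1}$. The tensor $k[\Psi,\Lambda]$ satisfies
\[
\sigma=\Lambda\Big(\frac{2\Psi}b-\kappa\Lambda\Big),\qquad \Div P=(\Psi'-\Lambda)\frac{db}b .
\]
\end{lemma}
\begin{proof}
We have $P=\frac\Psi bg+(\Lambda-\frac\Psi b)v^\flat\otimes v^\flat$. Hence $\sigma=(n-1)\lambda\frac\Psi b+\Lambda\nu$, which is the first formula. Since $\xi$ is Killing, $v(b)=0$, $\Div v=0$ and $\nabla_vv=-\nabla b/b$. Therefore $\Div P=d(\Psi/b)-(\Lambda-\Psi/b)\,db/b$, which is the second.
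\end{proof}

\subsection{Exact solutions}

For $a>0$ and $b\in\mathbb R$, let $c=c(a,b)\geq a$ be the positive solution of
\[
c^2-a^nc^{2-n}=b^2,
\]
and put
\[
\Psi(a,b)=\frac n2\,c+\frac{n-2}2\,\frac{b^2}c .
\]
Both functions are smooth and homogeneous of degree one, and $\Psi(a,0)=na/2$. We define
\[
k_a=k[\Psi(a,\cdot),\partial_b\Psi(a,\cdot)] .
\]

\begin{lemma}\label{lemExact}
The tensor $k_a$ has $\sigma=n(n-1)$ and $\Div P=0$. Its eigenvalues are
\[
\lambda=\frac bc=\sqrt{1-\frac{a^n}{c^n}},\qquad \nu=\frac{db}{dc}>0 .
\]
As $b\to\infty$ we have $k_a-g=O(b^{-n})$ and
\begin{equation}\label{eqnShift}
\frac\Psi b=n-1+\frac{a^n}{2b^n}+O(b^{-2n}).
\end{equation}
Moreover $\partial_a\Psi>0$.
\end{lemma}
\begin{proof}
At fixed $a$, the definition of $c$ gives $b\frac{db}{dc}=\frac n2c-\frac{n-2}2\frac{b^2}c$, which is positive since $b<c$. It follows that
\[
\partial_b\Psi=(n-2)\frac bc+\Big(\frac n2-\frac{n-2}2\frac{b^2}{c^2}\Big)\frac{dc}{db}=(n-1)\frac bc .
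\]
This gives the eigenvalues. By Lemma \ref{lemTensor}, $\Div P=0$ and $\sigma=(n-1)\frac bc\cdot\frac{nc}b$. The asymptotics follow from $\Psi/b=\frac n{2\lambda}+\frac{n-2}2\lambda$. Finally, $\partial_a\Psi=(\frac n2-\frac{n-2}2\lambda^2)\,\partial_ac>0$.
\end{proof}

No assumption on the curvature of $g$ or on $d\eta$ was used here.

\section{Eguchi--Hanson solitons are spacelike graphs}\label{secSoliton}

Suppose that $p>n/2$, and in this section let
\begin{equation}\label{eqnA}
a^2=\frac{4p^2}{n^2}-1,\qquad\lambda^2=1-\frac{a^n}{c^n}.
\end{equation}
The \emph{Eguchi--Hanson soliton} is the metric
\begin{equation}\label{eqnSoliton}
g_{EH}=\frac{dc^2}{(1+c^2)\lambda^2}+c^2\lambda^2\eta_Y^2+c^2h_\Sigma,\qquad c\geq a,
\end{equation}
and the soliton spacetime is $-(1+c^2)dt^2+g_{EH}$. In \cite{CM2} the base $\Sigma$ is a product of round spheres, and the metrics are obtained from those of \cite{LPP}, which allow any K\"ahler--Einstein base. As $c\to a$ we have $|\nabla b|\to\frac n2\sqrt{1+a^2}=p$. Thus $g_{EH}$ extends smoothly to the line bundle $M_Y\to\Sigma$ obtained by adding a zero section $Z$ to the cone over $Y$.

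The tensor $k_a$ has a geometric meaning on the soliton. Consider Calabi's Ricci-flat metric \cite{Calabi}
\[
g_C=\lambda^{-2}dc^2+c^2\lambda^2\eta_Y^2+c^2h_\Sigma .
\]
In the spacetime $-dT^2+g_C$, the graph with $dT/dc=c/(\lambda\sqrt{1+c^2})$ has induced metric $g_{EH}$ and unit normal $\sqrt{1+c^2}\,\partial_T+c\lambda\,\partial_c$. Its principal curvatures are $db/dc$ along $\xi$ and $\lambda$ in the orthogonal directions, so its second fundamental form is $k_a$. The Gauss equation and Lemma \ref{lemExact} confirm that $g_{EH}$ has scalar curvature $-n(n-1)$. The metric $g_C$ has an angle deficit $2\pi(1-\frac n{2p})$ along $Z$. In the next section the curvature of a spin$^c$ connection will play the part of this deficit.

\begin{lemma}\label{lemSoliton}
The soliton is an admissible filling of mass $-a^n$. The canonical spin$^c$ structure of $M_Y$ has weight at most $1-\frac n{2p}$.
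\end{lemma}
\begin{proof}
Put $c=\sinh r$. To leading order $\gamma$ has eigenvalue $a^nc^{-n}$ on $\partial_r$, eigenvalue $-a^nc^{-n}$ on $\xi$, and eigenvalue $0$ in the other directions. To this order $\tr\gamma$ and $(\Div\gamma)(\partial_r)$ vanish, so only the last term of (\ref{eqnMass}) contributes, and $m=-a^n$.

In $H^2(M_Y;\mathbb R)=H^2(\Sigma;\mathbb R)$ we have $\PD[Z]=-\frac p{2\pi}[d\eta_Y]$ and $c_1(\Sigma)=\frac n{4\pi}[d\eta_Y]$. Hence $c_1(M_Y)=c_1(\Sigma)+\PD[Z]=(1-\frac n{2p})\PD[Z]$.
\end{proof}

\section{Lower bounds for the mass of admissible fillings}

In this section we prove Theorem \ref{thmMain} and then apply it to lens spaces. The idea is to modify $k_a$ near the fixed set, so that Witten's argument can be run on the complete smooth manifold $M$. The analysis needed for that argument is given in the appendix.

Our conventions for spinors are as follows. Clifford multiplication by a vector $X$ is skew-Hermitian, with $X^2=-|X|^2$. The chirality operator $\Gamma$ is a parallel Hermitian involution which anticommutes with vectors. A unitary connection $A$ on $L$ has a real curvature form $F$ representing $2\pi c_1(L)$, and $F$ acts as $\sum_{i<j}F_{ij}e_ie_j$. To a pair $(k,A)$ we associate a connection and a Hermitian endomorphism,
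\begin{equation}\label{eqnQ}
\hn_X=\nabla_X-\tfrac12k(X)\Gamma,\qquad
\mathcal Q=\tfrac12\big(\sigma-n(n-1)\big)+iF+(\Div P)\Gamma .
\end{equation}
Witten's argument applies whenever $\mathcal Q\geq0$.

\subsection{Smoothing near the fixed set}

Fix a spin$^c$ structure of weight at most $x$, and disjoint invariant tubular neighbourhoods of the fixed components which do not meet the end. By a \emph{cut-off} we mean a smooth function $f(b)$ which equals $xp$ near $0$ and vanishes for $b\geq b_0$, where $\{b\leq b_0\}$ lies in these neighbourhoods.

\begin{lemma}\label{lemConnection}
Near a bolt, $|\nabla b|\to p$ and $d\eta$ extends smoothly. There is a flat connection $A_*$ on $L|_{M^\circ}$ with the following property. For every cut-off $f$, the connection which equals $A_*-\frac{x_j}xf\eta$ near each $Z_j$, and equals $A_*$ elsewhere, extends smoothly to $M$.
\end{lemma}
\begin{proof}
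The action is free on the end, so it is effective and rotates the normal planes of a bolt with weight one. Take local Fermi coordinates $(\rho e^{i\vartheta},z)$, so that $\xi=p\,\partial_\vartheta$. The form $\xi^\flat$ is smooth and invariant, vanishes at $\rho=0$, and has no $d\rho$ component by the Gauss lemma. Hence $\xi^\flat=\rho^2(G\,d\vartheta+G_i\,dz^i)$, where $G$ and $G_i$ are smooth functions of $(\rho^2,z)$ and $G=p$ at $\rho=0$. So $b^2=pG\rho^2$, and $\eta-d\vartheta/p$ is smooth. This proves the first statement.

For a cut-off $f_0$, the form $-d(f_0\eta)$ is therefore smooth and closed near $Z_j$. Its integral over a normal disc is $2\pi x$, so it represents $2\pi x\PD[Z_j]$. Hence $L$ has a connection $A_0$ with curvature $-\frac{x_j}xd(f_0\eta)$ near each $Z_j$ and zero elsewhere. Let $A_*=A_0+\frac{x_j}xf_0\eta$ near $Z_j$ and $A_*=A_0$ elsewhere. For any other cut-off $f$, the form $(f_0-f)\eta$ vanishes near $Z_j$, which gives the result.
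\end{proof}

The next proposition is where the constant of Theorem \ref{thmMain} arises.

\begin{prop}\label{propSmoothing}
Let $a>\frac{2p}n\sqrt{x(2-x)}$ and $\delta>0$. There is a smooth pair $(k,A)$ on $M$ which equals $(k_a,A_*)$ on $\{b\geq\delta\}$ and has $\mathcal Q\geq0$ everywhere.
\end{prop}
\begin{proof}
\emph{Step 1: two profiles.} Put $y_1=na/2$. We choose a smooth function $w\geq0$ with compact support in $(0,y_1)$ such that
\begin{equation}\label{eqnW}
\int_0^{y_1}w(y)\,dy=xp,\qquad y\sqrt{1+w^2}>pw\quad\text{for }y>0 .
\end{equation}
If $y_1>p$, any $w$ supported in $(p,y_1)$ with the right integral will do. If $y_1\leq p$, the inequality says $w<y/\sqrt{p^2-y^2}$. The choice is then possible because
\[
\int_0^{y_1}\frac{y\,dy}{\sqrt{p^2-y^2}}=p-\sqrt{p^2-y_1^2}>xp .
\]
By compactness there is $\delta_0\in(0,1)$ such that
\begin{equation}\label{eqnSlack}
\big(1-\delta_0(1+w^2)\big)\,y\sqrt{1+w^2}>pw\quad\text{on }\supp w .
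\end{equation}

Next, by prescribing $uy'/y$, we choose a smooth function $y:[0,\infty)\to[0,y_1]$ and a number $u_0>0$ such that:
\begin{itemize}
\item $y(u)=u$ near $0$, $y(u)=y_1$ for large $u$, and $0\leq uy'\leq y$;
\item $y'>0$ on $[0,u_0]$, and $y(u_0)>\max\supp w$;
\item $uy'\leq\delta_0y$ whenever $y\in\supp w$.
\end{itemize}
From now on $w$ stands for $w(y(u))$.

\emph{Step 2: the pair $(k,A)$.} For small $\epsilon>0$, let $u=b/\epsilon$ and define
\[
\alpha(b)=\tfrac2n\,y(u),\qquad\widetilde\Psi(b)=\Psi(\alpha(b),b),\qquad f(b)=\int_{y(u)}^{y_1}w(\tilde y)\,d\tilde y .
\]
Let $A$ be the connection given by the cut-off $f$ in Lemma \ref{lemConnection}. Let $k=k[\widetilde\Psi,\Lambda]$, where $\Lambda=(1+w^2)\widetilde\Psi'$ near the bolts and $\Lambda=\widetilde\Psi'$ elsewhere. The two definitions agree for $b\geq\epsilon u_0$. For very small $b$ the function $\widetilde\Psi$ is linear by homogeneity, so $k$ is a constant multiple of $g$. Thus $k$ is smooth across every fixed component. For small $\epsilon$ we have $(k,A)=(k_a,A_*)$ on $\{b\geq\delta\}$.

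\emph{Step 3: away from the bolts.} Consider a point which is not near a bolt, or at which $b\geq\epsilon u_0$. Here $F=0$ and $\Div P=0$. We have $0\leq b\alpha'\leq\alpha$ and $\partial_a\Psi>0$, so Euler's identity $\Psi=\alpha\,\partial_a\Psi+b\,\partial_b\Psi$ gives
\[
\partial_b\Psi\leq\widetilde\Psi'\leq\widetilde\Psi/b .
\]
The function $\Lambda\mapsto\Lambda(2\widetilde\Psi/b-\kappa\Lambda)$ increases on $[0,\widetilde\Psi/b]$. By Lemma \ref{lemExact} it equals $n(n-1)$ at $\Lambda=\partial_b\Psi$. Hence $\sigma\geq n(n-1)$ and $\mathcal Q\geq0$.

\emph{Step 4: near a bolt.} Let $0<u\leq u_0$ near $Z_j$. Here
\[
F=\frac{x_j}x\Big(\frac{wy'}{\epsilon b}\,db\wedge v^\flat-f\,d\eta\Big),\qquad
\Div P=-\frac{w^2\widetilde\Psi'}b\,db .
\]
The term $f\,d\eta$ is bounded independently of $\epsilon$ by Lemma \ref{lemConnection}. Since $\nabla b\perp v$, the Hermitian endomorphisms $i(\nabla b)v$ and $(\nabla b)\Gamma$ anticommute, and each has square $|\nabla b|^2$. As $|x_j|\leq x$, we get
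\begin{equation}\label{eqnQBound}
\mathcal Q\geq\Lambda\Big(\frac{\widetilde\Psi}b-\frac\kappa2\Lambda\Big)-\frac{|\nabla b|}b\sqrt{\frac{w^2y'^2}{\epsilon^2}+w^4\widetilde\Psi'^2}-C,
\end{equation}
with $C$ independent of $\epsilon$.

By homogeneity $\widetilde\Psi(\epsilon u)/u=\Psi(\frac{2y}{nu},\epsilon)$, and $y/u$ is smooth and positive on $[0,u_0]$. So $\widetilde\Psi(\epsilon u)/u\to y/u$ in $C^1[0,u_0]$ as $\epsilon\to0$. In particular $\epsilon\widetilde\Psi/b\to y/u$ and $\epsilon\widetilde\Psi'\to y'$ uniformly. Therefore $\epsilon^2$ times the right hand side of (\ref{eqnQBound}) converges uniformly to
\[
\frac{y'}u\sqrt{1+w^2}\,\Big[\sqrt{1+w^2}\,\Big(y-\frac\kappa2(1+w^2)\,uy'\Big)-pw\Big].
\]
Where $y\in\supp w$, this is positive by (\ref{eqnSlack}). Elsewhere on $[0,u_0]$ it equals $y'(y/u-\kappa y'/2)$, which is positive because $0<y'\leq y/u$. The limit is continuous on $[0,u_0]$, so it has a positive lower bound. Hence $\mathcal Q\geq0$ for small $\epsilon$.
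\end{proof}

\subsection{The inequality and the case of equality}

Rigidity will follow from this characterization of the soliton:

\begin{lemma}\label{lemRigid}
Let $p>n/2$ and let $a$ be given by (\ref{eqnA}). Suppose that $M^\circ$ carries a function $N$ and a one-form $V$ with
\begin{equation}\label{eqnNV}
dN=k_a(V),\qquad\nabla V=Nk_a,\qquad N\geq\sqrt{1+|V|^2}.
\end{equation}
Then $(M,g)$ is equivariantly isometric to the soliton.
\end{lemma}
\begin{proof}
The equations are linear and the inequality is convex, so after averaging we may assume that $N$ and $V$ are invariant. The equations show that $N^2-|V|^2$ is constant, and we rescale so that it equals $1$. We identify $V$ with its dual vector field.

Since $0=dN(\xi)=\nu V(\xi)$, we have $V\perp\xi$ and $dN=\lambda V$. Since $\nabla V$ is positive definite, the zeros of $V$ are isolated. But the zero set is invariant and the orbits in $M^\circ$ are circles, so $V$ has no zeros.

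As $V$ is closed, $dN=\lambda V$ gives $d\lambda\wedge V=0$. Now $d\lambda/dc>0$, so $dc$ is proportional to $V$. The same holds for $d|V|$, because $d|V|^2=2N\lambda V$. We also have
\[
N\nu=(\nabla V)(v,v)=-V(\nabla_vv)=\frac{db(V)}b .
\]
Using $\nu=db/dc$ and $\lambda=b/c$, we find $d\log c\,(V)=N\lambda=d\log|V|\,(V)$. Hence $|V|=Cc$ for a constant $C>0$, and
\[
|\nabla c|=\lambda\sqrt{c^2+C^{-2}} .
\]

The map $c:M^\circ\to(a,\infty)$ is thus a proper submersion. So it is surjective, and its gradient lines give $M^\circ\cong(a,\infty)\times Y_*$ with $Y_*$ closed. From $\mathcal L_Vg=2Nk_a$ and $[V,\xi]=0$, we see that the flow of $V$ preserves $\eta$ and $c^{-2}(g-b^2\eta^2)$. Therefore
\begin{equation}\label{eqnForm}
g=\frac{dc^2}{(c^2+C^{-2})\lambda^2}+c^2\lambda^2\eta_*^2+c^2h_*,
\end{equation}
where $\eta_*^2+h_*$ is a fixed invariant metric on $Y_*$ and $\eta_*$ is dual to $\xi$.

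Since $b$ is proper and has infimum $0$, the fixed set is nonempty. As we approach it,
\[
|\nabla b|=\nu\lambda\sqrt{c^2+C^{-2}}\to\tfrac n2\sqrt{a^2+C^{-2}} .
\]
On the other hand, $|\nabla b|\to jp$ along a normal direction on which the circle acts with weight $j>0$. So all the normal weights are equal, and they equal $1$ since the action is effective. By (\ref{eqnA}), $C=1$.

It remains to identify $Y_*$. We know that $c/\sinh r\to1$ and $\gamma\to0$ uniformly. Hence the projection from a distant level set of $c$ to $Y$ defines an equivariant $(1+o(1))$-Lipschitz map $(Y_*,\eta_*^2+h_*)\to(Y,h)$. It is surjective, since each radial ray meets the level set. Likewise, projecting a distant level set of $r$ to $Y_*$ gives such a map in the other direction. By the Arzel\`a--Ascoli theorem there are equivariant $1$-Lipschitz surjections in both directions. A $1$-Lipschitz surjection of a compact metric space onto itself is an isometry, so both maps are isometries.

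Thus (\ref{eqnForm}) is equivariantly isometric to (\ref{eqnSoliton}) on $\{c>a\}$. The fixed sets have codimension at least two, so passing to metric completions finishes the proof.
\end{proof}

We can now combine these results with the appendix.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $a=\frac{2p}n\sqrt{x(2-x)}$, and choose $a_j\downarrow a$ and $\delta_j\downarrow0$. Proposition \ref{propSmoothing} gives pairs with $\mathcal Q\geq0$, whose connections we denote by $\hn^j$. Proposition \ref{propWitten} gives spinors $\psi_j=\psi_0+\phi_j$, with $\phi_j\in H^1$, such that
\[
\int_M|\hn^j\psi_j|^2\leq\tfrac14\Vol(Y)\,(m+a_j^n).
\]
Letting $j\to\infty$ proves that $m\geq-a^n$.

If $x=1-\frac n{2p}$, then $a$ is given by (\ref{eqnA}), so $-a^n$ is the mass of the soliton. Suppose that $m=-a^n$. Then $\|\hn^j\psi_j\|_{L^2}\to0$. By Lemmas \ref{lemModel} and \ref{lemHardy}, the $\phi_j$ are bounded in $L^2$ on a fixed end. On compact subsets of the connected manifold $M^\circ$, the $\hn^j$ converge smoothly to the connection $\hn$ of $(k_a,A_*)$. So the $\psi_j$ are bounded in $H^1_{\mathrm{loc}}(M^\circ)$. A subsequence converges weakly to a smooth spinor $\psi$ on $M^\circ$, with $\hn\psi=0$ and $\psi-\psi_0\in L^2$ on the end.

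Since $\Gamma$ anticommutes with $k_a(X)\Gamma$, the function $\langle\psi,\Gamma\psi\rangle$ is constant. It differs from $\langle\psi_0,\Gamma\psi_0\rangle=\pm1$ by at most $2|\psi_0||\psi-\psi_0|+|\psi-\psi_0|^2$. The level sets of $r$ have volume of order $e^{(n-1)r}$, while $|\psi_0|^2=\cosh r$. So the mean of this error tends to zero along a sequence of level sets, and $\langle\psi,\Gamma\psi\rangle=\pm1$.

Put $N=|\psi|^2$ and $V(X)=\langle\psi,X\Gamma\psi\rangle$. Differentiating gives the two equations in (\ref{eqnNV}). For a unit vector $X$, the Hermitian involutions $\Gamma$ and $X\Gamma$ anticommute, so $N^2\geq\langle\psi,\Gamma\psi\rangle^2+V(X)^2$. This is the inequality in (\ref{eqnNV}), and Lemma \ref{lemRigid} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corSoliton}]
Combine Theorem \ref{thmMain} with Lemma \ref{lemSoliton}.
\end{proof}

\subsection{Fillings of lens spaces}

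Now let $n=4$ and $Y=S^3/\mathbb Z_p$ with $p\geq3$. When $M$ is orientable, we orient it by the complex structure of the end. We use the following results of Smith theory for smooth actions on compact manifolds \cite[Chapter III]{Bredon}, applied to $M$ with its end cut off. The fixed set of a circle has the same Euler characteristic as $M$, and its total rational Betti number is at most that of $M$. For $q$ prime, the total mod $q$ Betti number of the fixed set of $\mathbb Z_q$ is at most that of $M$.

\begin{lemma}\label{lemSphere}
If $M$ has the integral homology of $S^2$, then the fixed set is a single sphere $Z$ with $Z\cdot Z=-p$, and the action is free on $M^\circ$.
\end{lemma}
\begin{proof}
Since $H^1(M;\mathbb Z_2)=0$, the manifold $M$ is orientable, and so are its bolts. By Smith theory the fixed set is either a sphere or two points.

The form $d\eta$ is basic for a foliation of codimension three, so $\eta\wedge d\eta$ is closed on $M^\circ$. Its integral over a closed invariant hypersurface depends only on the action there. The integral over $Y$ is $4\pi^2/p$. Around an isolated fixed point with weights $j_1,j_2$, it is $\pm4\pi^2/(p^2j_1j_2)$. Around a bolt $Z$, it is $-4\pi^2(Z\cdot Z)/p^2$. By Stokes' theorem two isolated points would give $p\leq2$. So the fixed set is a sphere with $Z\cdot Z=-p$.

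For each prime $q$, the fixed set of $\mathbb Z_q$ has $Z$ as a component and has total mod $q$ Betti number at most $2$. It therefore equals $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLens}]
For the first part, remove from $M$ the end and a tubular neighbourhood of $Z$. By Lemma \ref{lemSphere}, the quotient of what remains is a compact connected $3$-manifold bounded by two spheres. Its Euler characteristic is $2$, which equals that of the inner sphere. So it has a nowhere vanishing vector field pointing inwards along the inner sphere and outwards along the outer one.

Choose an auxiliary invariant metric on $M$ which is the cone metric on the end and a standard disc bundle metric near $Z$. The vector field lifts to a unit horizontal field $U$ on $M^\circ$, which we may take to be radial near $Z$ and on the end. Let $J$ be the orthogonal almost complex structure which is compatible with the orientation and has $JU=\xi/|\xi|$. It is standard on the end and extends across $Z$, with $Z$ as a $J$-holomorphic curve. Hence $c_1\cdot Z=2+Z\cdot Z=2-p$. As $H^2(M;\mathbb R)$ is one-dimensional, $c_1=(1-\frac2p)\PD[Z]$. Theorem \ref{thmMain} with $x=1-\frac2p$ gives the claim.

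For the second part, $M^\circ$ is a circle bundle over an oriented $3$-manifold. Such a $3$-manifold is parallelizable, so $M^\circ$ has an invariant framing, and hence a spin structure. This extends over the isolated fixed points, whose links are simply connected. It does not extend over any bolt, since the framing rotates once along a meridian.

Let $L$ be a complex line bundle with a section vanishing transversally exactly along the bolts. Near a bolt, the square root of this section has monodromy $-1$, which cancels the monodromy of the spin structure. So the spin structure extends to a spin$^c$ structure on $M$ with determinant $L$, and $c_1(L)=\sum_j\PD[Z_j]$.

On the end, the framing lifts the Hopf flow to spinors. On the universal cover of the end, the time $2\pi/p$ map of this lift generates the deck group. The Hopf flow lies in one $SU(2)$ factor of $\mathrm{Spin}(4)$, so it fixes the constant spinors of one chirality, and these descend to the end. The spin$^c$ structure thus has weight at most $1$, and Theorem \ref{thmMain} gives $m\geq-(p/2)^4$.
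\end{proof}

\section{Application: Biaxial Bianchi IX initial data}

In this section we remove the assumption of time symmetry for the class of data studied in \cite{DH,Dold}. Let $Y=S^3/\mathbb Z_p$ with $p\geq3$. A smooth $U(2)$-invariant metric on $M_Y=\mathcal O(-p)$ can be written as
\[
g=ds^2+\rho^2\big(e^{-4B}\eta_Y^2+e^{2B}h_\Sigma\big),
\]
where $s$ is the distance from the bolt and $\rho,B$ are functions of $s$. The orbits have mean curvature $H=3\rho'/\rho$. Let $K$ be a smooth invariant symmetric tensor, let $\theta$ be its trace along the orbits, and put $H_\pm=H\pm\theta$. The \emph{Hawking mass} is
\[
\mu=\frac{\rho^2}2\Big(1+\rho^2-\frac{\rho^2}9H_+H_-\Big).
\]

\begin{defn}\label{defBiaxial}
The pair $(g,K)$ is a \emph{biaxial vacuum initial data set} if
\[
R+12+(\tr K)^2-|K|^2=0,\qquad \Div K=d\tr K,
\]
and at infinity $\rho\to\infty$, $B\to0$, $\mu$ has a finite limit $\mu_\infty$, and
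\begin{equation}\label{eqnFalloff}
\int^\infty\Big(\rho^3B^2+\rho^5\Big(\frac{dB}{d\rho}\Big)^2\Big)d\rho<\infty .
\end{equation}
\end{defn}

The boundedness of $\mu$ gives $H_+H_-\to9$. So $H_\pm>0$ near infinity, and $\rho$ is a coordinate there. Dold uses a coordinate $\bar\rho=\rho+O(1)$ with $|\nabla\bar\rho|^2=\bar\rho^2+1+o(1)$, and assumes that $\int^\infty(\bar\rho^3B^2+\bar\rho^7(dB/d\bar\rho)^2)\,d\bar\rho<\infty$. Since $d\rho/d\bar\rho=\rho H/(3|\nabla\bar\rho|)\geq1-o(1)$, his conditions imply ours.

The momentum constraint says that $K(\xi)-(\tr K)\xi$ is divergence free. Its flux through each orbit is therefore zero, so $K(\partial_s,\xi)=0$. Hence $K$ is diagonal, with eigenvalues $K_0$ on $\partial_s$, $K_1$ on $\xi$, and $K_2$ on the remaining plane. The corresponding principal curvatures of the orbits are $H_1=\frac H3-2B'$ and $H_2=\frac H3+B'$. Put $\beta_\pm=B'\pm\frac13(K_2-K_1)$.

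We first recall the monotonicity of the Hawking mass, which is used in \cite{DH,Dold} to exclude trapped orbits. We allow an energy density $E=\frac12(R+12+(\tr K)^2-|K|^2)$.

\begin{lemma}\label{lemHawking}
If the momentum constraint holds, then
\begin{equation}\label{eqnHawking}
\mu'=\rho\rho'\Big(1-\frac{4e^{-2B}-e^{-8B}}3\Big)+\frac{\rho^4}6\big(H_-\beta_+^2+H_+\beta_-^2\big)+\frac{\rho^3\rho'}3E .
\end{equation}
For a biaxial vacuum initial data set with $\mu_\infty<0$, we have $H_\pm>0$ for all $s>0$.
\end{lemma}
\begin{proof}
The orbits have scalar curvature $S=(8e^{-2B}-2e^{-8B})/\rho^2$, and
\[
R=S-2H'-H^2-H_1^2-2H_2^2 .
\]
The radial momentum constraint is
\begin{equation}\label{eqnMomentum}
\theta'=HK_0-H_1K_1-2H_2K_2 .
\end{equation}
Together these give
\[
H_\pm'=\pm K_0H_\pm+\tfrac12(S+12)-E-\tfrac12H_+H_--\tfrac16H_\pm^2-3\beta_\pm^2 .
\]
Differentiating $\mu$ now yields (\ref{eqnHawking}).

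Let $(s_0,\infty)$ be the largest interval extending to infinity on which $H_\pm>0$. Since $4e^{-2B}-e^{-8B}\leq3$, the function $\mu$ is nondecreasing there. So $\mu<0$, and hence $H_+H_->9$, on this interval. By continuity $s_0=0$.
\end{proof}

The next lemma replaces such data by a Riemannian metric with the same mass.

\begin{lemma}\label{lemReduction}
If $\mu_\infty<0$, then
\[
\hat g=g+\frac{\theta^2}{H_+H_-}\,ds^2
\]
is an admissible metric on $M_Y$ with mass $6\mu_\infty$. Its scalar curvature is
\begin{equation}\label{eqnHatR}
\hat R=-12+\frac3{2H^2}\big(H_-\beta_+-H_+\beta_-\big)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Near the bolt, $sH$ and $\theta$ are smooth even functions of $s$, and $sH=1$ at $s=0$. So $\hat g-g$ is a smooth multiple of $(s\,ds)^2$, and $\hat g$ is smooth.

The orbits have $\hat g$-mean curvature $\sqrt{H_+H_-}$. Hence $(\hat g,0)$ has the same Hawking mass as $(g,K)$ on every orbit. Computing $d\mu/d\rho$ from (\ref{eqnHawking}) for both data sets and comparing, we obtain
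\[
\frac{\hat R+12}6=\frac{H_-\beta_+^2+H_+\beta_-^2}{2H}-\frac{H_+H_-(\beta_++\beta_-)^2}{4H^2},
\]
which is (\ref{eqnHatR}).

The radial part of $\hat g$ is $d\rho^2/(1+\rho^2-2\mu\rho^{-2})$. We can therefore choose the $\hat g$-arclength $r$ so that $\arsinh\rho-r=O(\rho^{-4})$. The function $q=\log(\rho/\sinh r)$ then satisfies
\[
q=O(\rho^{-4}),\qquad\partial_rq=-\mu\rho^{-4}+O(\rho^{-6}).
\]
The eigenvalues of $\gamma=\hat g-g_0$ are $0$, $e^{2q-4B}-1$, and $e^{2q+2B}-1$ twice. So $|\gamma|+|\nabla\gamma|=O(|B|+\rho|dB/d\rho|+\rho^{-4})$, and admissibility follows from (\ref{eqnFalloff}).

The integrand in (\ref{eqnMass}) is $-\cosh r\,\partial_r\tr\gamma-\tr\gamma/\sinh r$, where $\tr\gamma=e^{2q}(e^{-4B}+2e^{2B})-3$ has no term linear in $B$. After multiplication by $\sinh^3r$ the integrand becomes
\[
6\mu+o(1)+O\big(\rho^4B^2+\rho^6(dB/d\rho)^2\big).
\]
By (\ref{eqnFalloff}) the last term tends to zero along a sequence of radii, and this sequence is allowed in (\ref{eqnMass}). Thus $m=6\mu_\infty$.
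\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDold}]
We may assume that $\mu_\infty<0$. The inequality then follows from Lemma \ref{lemReduction} and Corollary \ref{corSoliton}.

If equality holds, then $\hat g$ is the soliton metric. The isometry preserves $b$, so it takes the orbits to the level sets of $c$. By (\ref{eqnHatR}) we have $H_-\beta_+=H_+\beta_-$, which says that $K_i=\frac\theta HH_i$ for $i=1,2$. In the soliton spacetime $-(1+c^2)dt^2+\hat g$, consider the graph of a function $t(s)$ with
\[
\sqrt{1+c^2}\,\frac{dt}{ds}=\frac\theta{\sqrt{H_+H_-}} .
\]
The right hand side is a smooth odd function of $s$, so the graph is smooth. Its induced metric is $g$. For a suitable choice of normal, its second fundamental form is diagonal, with eigenvalues $\frac\theta HH_i=K_i$ along the orbits. The remaining eigenvalue is determined by (\ref{eqnMomentum}), since $H>0$, and so it equals $K_0$.

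Conversely, the Hawking mass of an orbit depends only on its mean curvature vector in the spacetime. So every invariant slice of the soliton spacetime has the same limit $\mu_\infty$ as the static slice. By Lemmas \ref{lemSoliton} and \ref{lemReduction}, this limit is $-\frac16(p^2/4-1)^2$.
\end{proof}

\appendix

\section{Appendix: Witten's argument}

This appendix adapts the argument of \cite{Witten}, in the asymptotically hyperbolic form of \cite{Wang,CH}, to the connection (\ref{eqnQ}). The method is standard, but we need the contribution of $k_a$ to the boundary term.

Throughout, $(M,g)$ is an admissible filling of finite mass with a spin$^c$ structure as in Definition \ref{defWeight}. The pair $(k,A)$ is smooth and equals $(k_a,A_*)$ on the end. Write $\hD=e_i\hn_i=D+\frac12(\tr k)\Gamma$ and $e_{ij}=e_ie_j+\delta_{ij}$, where $e_i$ is an orthonormal frame and $D$ is the Dirac operator.

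\begin{lemma}\label{lemWeitz}
The one-form $W(\psi)_i=\re\langle\psi,e_{ij}\hn_j\psi\rangle$ satisfies
\[
\Div W(\psi)=|\hn\psi|^2-|\hD\psi|^2+\tfrac14\big(R+n(n-1)\big)|\psi|^2+\tfrac12\langle\psi,\mathcal Q\psi\rangle .
\]
\end{lemma}
\begin{proof}
The Lichnerowicz formula reads $e_{ij}\nabla_i\nabla_j=\frac14R+\frac i2F$. Let $M_j=-\frac12k(e_j)\Gamma$. Since $k$ is symmetric, $e_{ij}M_j=\frac12P(e_i)\Gamma$, which is Hermitian. Expanding both sides gives
\begin{align*}
\Div W(\psi)={}&\re\langle\hn_i\psi,e_{ij}\hn_j\psi\rangle-\re\langle M_i\psi,\tfrac12P(e_i)\Gamma\psi\rangle\\
&+\big\langle\psi,\big(\tfrac14R+\tfrac i2F+\tfrac12(\Div P)\Gamma\big)\psi\big\rangle .
\end{align*}
The first term is $|\hn\psi|^2-|\hD\psi|^2$, and the second, with its sign, is $\frac14\sigma|\psi|^2$.
\end{proof}

Since $b_1(Y)=0$, the connection $A_*$ is gauge equivalent on the end to the flat connection of Definition \ref{defWeight}. So the cone has a parallel unit spinor $\chi$, which we may take to satisfy $\Gamma\chi=\pm\chi$. We regard $\chi$ as a spinor for $g_0$ by rescaling frames. Then $\nabla_{\partial_r}\chi=0$, and $\nabla_X\chi=\frac12\tanh\frac r2\,\partial_rX\chi$ for $X$ tangent to $Y$. Substitution shows that
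\[
\psi_0=\big(\cosh\tfrac r2+\sinh\tfrac r2\,\partial_r\Gamma\big)\chi
\]
satisfies, with respect to $g_0$,
\[
\nabla_X\psi_0=\tfrac12X\Gamma\psi_0,\quad|\psi_0|^2=N_0,\quad\langle\psi_0,X\Gamma\psi_0\rangle=dN_0(X),\quad\langle\psi_0,\Gamma\psi_0\rangle=\pm1 .
\]
We transfer $\psi_0$ to $g$ using the isometry $(1+\gamma)^{-1/2}$ of tangent spaces, and extend it smoothly over $M$. It does not depend on $k$ or $a$.

\begin{lemma}\label{lemModel}
We have $\hn\psi_0\in L^2$, and its norm on the end is bounded for bounded $a$. Along the sequence in (\ref{eqnMass}), the flux of $W(\psi_0)$ through $\{r=r_i\}$ tends to $\frac14\Vol(Y)(m+a^n)$.
\end{lemma}
\begin{proof}
Comparing the connection forms of $g$ and $g_0$ in corresponding frames gives
\[
\hn_i\psi_0=\tfrac14(\nabla_j\gamma_{il})\,e_{jl}\psi_0-\tfrac12\big(k-g+\tfrac12\gamma\big)(e_i)\Gamma\psi_0+O\big((|\gamma|^2+|\gamma||\nabla\gamma|)\,|\psi_0|\big).
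\]
Since $k-g=O(e^{-nr})$, the first claim follows.

The degree two part of $e_{mi}e_{jl}$ is skew-Hermitian, and its degree four part is killed by the symmetry of $\gamma$. Its scalar part is $\delta_{ml}\delta_{ij}-\delta_{mj}\delta_{il}$. Hence
\begin{align*}
W(\psi_0)={}&\tfrac14\Big(N_0(\Div\gamma-d\tr\gamma)+(\tr\gamma)\,dN_0-\gamma(\nabla N_0,\cdot)\Big)\\
&+\tfrac12\big(P-(n-1)g\big)(\nabla N_0,\cdot),
\end{align*}
up to an error $O\big(N_0(|\gamma|^2+|\nabla\gamma|^2+|\gamma|e^{-nr})\big)$ whose flux tends to zero. The first line contributes $\frac14\Vol(Y)\,m$. The level sets of $r$ are invariant, so their normals are orthogonal to $\xi$. By (\ref{eqnShift}), the second line contributes $\frac14\Vol(Y)\,a^n$.
\end{proof}

\begin{lemma}\label{lemHardy}
There are $r_1$ and $C$, uniform for bounded $a$, such that
\[
\|\phi\|_{L^2(r\geq r_1)}\leq C\|\hn\phi\|_{L^2(r\geq r_1)}
\]
for all $\phi\in H^1(M)$. Moreover $\|\phi\|_{H^1(M)}\leq C'\|\hn\phi\|_{L^2(M)}$, where $C'$ depends on $(k,A)$.
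\end{lemma}
\begin{proof}
Since $M$ is complete, we may assume that $\phi$ has compact support. For $g_0$ we have $\Div\partial_r\geq n-1$. Integrating $\Div(|\phi|^2\partial_r)$ over $\{r\geq r_1\}$ therefore gives $\frac{n-1}2\|\phi\|\leq\|\partial_r|\phi|\|$. On the other hand,
\[
\big|\partial_r|\phi|\big|\leq(1+o(1))\big(|\hn\phi|+\tfrac12|\phi|\big)
\]
as $r\to\infty$. Since $n>2$, this gives the first estimate for large $r_1$.

The $L^2$ estimate extends over the remaining compact part of $M$ by Rellich's theorem, because a $\hn$-parallel spinor on a connected domain which vanishes on an open set is zero. Finally $\nabla-\hn$ is bounded, which gives the $H^1$ estimate.
\end{proof}

\begin{prop}\label{propWitten}
If $\mathcal Q\geq0$, then there is $\phi\in H^1(M)$ such that $\psi=\psi_0+\phi$ satisfies
\[
\int_M|\hn\psi|^2\leq\tfrac14\Vol(Y)\,(m+a^n).
\]
\end{prop}
\begin{proof}
Lemmas \ref{lemWeitz} and \ref{lemHardy} give $\|\phi\|_{H^1}\leq C'\|\hD\phi\|_{L^2}$ for compactly supported $\phi$. A symmetric operator of Dirac type on a complete manifold is essentially self-adjoint \cite{Chernoff}. So $\hD$ is self-adjoint with domain $H^1$, and the estimate shows that $\hD:H^1\to L^2$ is invertible. Choose $\phi$ with $\hD\phi=-\hD\psi_0$.

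For smooth compactly supported $\phi'$, Lemmas \ref{lemWeitz} and \ref{lemModel} give
\[
\|\hn(\psi_0+\phi')\|_{L^2}^2-\|\hD(\psi_0+\phi')\|_{L^2}^2\leq\tfrac14\Vol(Y)\,(m+a^n).
\]
Letting $\phi'\to\phi$ in $H^1$ proves the proposition.
\end{proof}

\end{document}
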